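\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[hidelinks]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\expect}[1]{\left\langle #1 \right\rangle}
\def\O{{\mathcal O}}
\def\D{{\mathcal D}}
\def\d{\partial}
\def\di{\mathrm{d}}
\def\Div{\operatorname{Div}}

\begin{document}
\begin{center}
{\bf \Large Low-temperature entropy in JT gravity\\[4pt] beyond the Airy limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.8cm}

\noindent\textbf{Abstract:}
The mean entropy of a matrix ensemble with Dyson index $\beta$ vanishes at low temperature as $\kappa T^{\beta+1}$. In JT gravity, $\kappa$ has been argued to equal its Airy value up to terms doubly exponentially small in $S_0$. We prove an exact formula for $\kappa$, valid for $\beta=1,2,4$, any matrix size and any confining polynomial potential. It implies that the relative correction in JT gravity is instead about $74\,e^{-2S_0/3}$. Together with the Virasoro constraints, it determines $\kappa$ to all orders in $e^{-2S_0/3}$ in terms of moments of the Tracy-Widom distribution, and we give three orders explicitly. We also find the universal value of $\kappa$ in the other nine Dyson and Altland-Zirnbauer classes, and its first correction in the $\beta=2$ supergravities.

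\section{Introduction}
The mean entropy of an ensemble of quantum systems follows from its quenched free energy,
\be
F_q(T)=-T\expect{\log Z(T)}\,,\qquad \expect{S(T)}=-\d_TF_q(T)\,.
\ee
Jackiw-Teitelboim (JT) gravity is dual to such an ensemble, a double-scaled Hermitian matrix model \cite{Saad}. At low temperature the logarithm cannot be taken outside the average, since doing so gives a negative entropy \cite{Engelhardt}. In this regime $F_q$ is governed by the lowest eigenvalues \cite{Okuyama}. Janssen and Mirbabayi \cite{JM} showed that level repulsion leads to $\expect{S(T)}\sim\kappa T^{\beta+1}$, and for JT gravity they predicted
\be\label{old}
\kappa_{\rm JT}=\frac{7\pi^4}{90}\,e^{2S_0}\left(1+\O(e^{-\# e^{2S_0/5}})\right).
\ee
The prefactor comes from the distribution of the first gap in the Airy model \cite{WBF,PS}. The error term was a heuristic estimate, which they also applied to $F_q(0)$.

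The Airy value has since been tested by sampling \cite{Johnson1} and used for R\'enyi entropies \cite{Antonini}. The lowest levels of nonperturbative completions of JT gravity have been studied numerically in \cite{Johnson2,Johnson3}. In random matrix theory, corrections to the law of the extreme eigenvalue are known to several orders for Gaussian and Laguerre ensembles \cite{Bornemann}. For general polynomial potentials, the existence of such an expansion and its first term were established in \cite{LMZ}. These works do not give $\kappa$ at finite $S_0$, which depends on the probability that the two lowest levels nearly coincide. For $\beta\neq2$ the relevant coefficient was left open even in the Airy limit \cite{JM,PS2}.

Our starting point is that this probability can be expressed through the position of the lowest level. In section \ref{sec:exact} we prove that for $\beta=2$ and any matrix size
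\be\label{intro1}
\kappa=\frac{7\pi^4}{180}\expect{Q'(\lambda_0)}\,.
\ee
Here $\lambda_0$ is the lowest eigenvalue, and $Q$ is the polynomial in the loop equation, whose classical value is $\pi^2$ times the squared density of states. There are analogous formulas for $\beta=1,4$. In section \ref{sec:jt} we evaluate \eqref{intro1} in JT gravity. In terms of $g=2^{8/3}\pi^2e^{-2S_0/3}$ we find
\begin{align}
\kappa_{\rm JT}&=\frac{7\pi^4}{90}\,e^{2S_0}\left[1+\frac{2\mu_1}{3}\,g+\frac{4\mu_2}{45}\,g^2+\frac{g^3}{1152}+\O(g^4)\right],\label{main}\\
F_q(0)&=\frac{g}{8\pi^2}\left[\mu_1-\frac{\mu_2}{15}\,g+\left(\frac{4\mu_3}{525}-\frac{131}{22400}\right)g^2+\O(g^3)\right],\label{mainF}
\end{align}
where $\mu_n=\expect{(-s)^n}_{\rm TW}$ are moments of the Tracy-Widom distribution \cite{TW}. Every higher coefficient follows from a finite recursion. The leading term of \eqref{old} is thus confirmed, but its error estimate does not hold. Section \ref{sec:other} treats the other nine symmetry classes of \cite{Stanford}, and section \ref{sec:dis} discusses the range of validity.

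\section{Review of JT gravity at low temperature}\label{sec:review}
We consider $N\geq2$ ordered eigenvalues $\lambda_0<\lambda_1<\cdots<\lambda_{N-1}$ with probability density
\be\label{P}
P\propto\prod_{i<j}(\lambda_j-\lambda_i)^\beta\prod_ie^{-U(\lambda_i)}\,.
\ee
In the Dyson ensembles $U=NV$ is a confining polynomial. In the Altland-Zirnbauer (AZ) ensembles $\lambda_i>0$, and $U$ has an extra term $-a\log\lambda$ with $a=(\alpha-1)/2$. As in \cite{JM}, each distinct level is counted once in $Z(T)$.

Let $p(x)$ be the density of $\lambda_0$, and $p(x,x')$ the joint density of $\lambda_0$ and $\lambda_1$. Define
\be\label{G}
G(x)=\lim_{r\to0^+}r^{-\beta}p(x,x+r)\,,\qquad \gamma=\int G(x)\,\di x\,,
\ee
so that the first gap has density $p_{\rm gap}(r)\sim\gamma r^\beta$. It was shown in \cite{JM} that the leading temperature dependence of $F_q$ comes from the first excited level,
\be
F_q(T)=\expect{\lambda_0}-T\int_0^\infty\di r\,p_{\rm gap}(r)\log\left(1+e^{-r/T}\right)+\cdots.
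\ee
Hence $F_q(0)=\expect{\lambda_0}$ and $\kappa=(\beta+2)\,\beta!\,(1-2^{-\beta-1})\,\zeta(\beta+2)\,\gamma$, that is,
\be\label{kg}
\frac{\kappa}{\gamma}=\frac{9\zeta(3)}{4}\,,\quad\frac{7\pi^4}{90}\,,\quad\frac{31\pi^6}{210}\qquad\text{for}\quad\beta=1,2,4\,.
\ee
In AZ ensembles with $\alpha=0$, both $p_{\rm gap}$ and $\expect{S}$ have an extra factor, $\log(1/r)$ and $\log(1/T)$ respectively, and \eqref{kg} relates their coefficients. We define $\gamma$ at finite $N$ and take $N\to\infty$ afterwards.

JT gravity has $\beta=2$ and classical density $\rho_0(E)=e^{S_0}\sinh(2\pi\sqrt{2E})/2\pi^2$, normalized to count eigenvalues \cite{Saad}. The lowest levels have energies of order $\epsilon=2^{-1/3}e^{-2S_0/3}$. In the variable $x=E/\epsilon$ the density is
\be\label{rhoJT}
\pi\rho_0(x)=\frac{\sinh\sqrt{gx}}{\sqrt g}=\sum_{k\geq1}t_k\,x^{k-1/2}\,,\qquad t_k=\frac{g^{k-1}}{(2k-1)!}\,,\qquad g=8\pi^2\epsilon\,.
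\ee
The Airy limit is $g=0$, where $-\lambda_0/\epsilon$ has the Tracy-Widom distribution. Its tabulated cumulants \cite{BornemannNum} give
\be\label{mu}
\mu_1\simeq1.77109\,,\qquad\mu_2\simeq3.94994\,,\qquad\mu_3\simeq9.7118\,.
\ee

\section{Level repulsion in matrix models}\label{sec:exact}
For a Dyson ensemble, define the random polynomial
\be\label{Q}
Q(z)=\frac2\beta\sum_{i\geq0}\frac{U'(z)-U'(\lambda_i)}{z-\lambda_i}-\frac{U'(z)^2}{\beta^2}+\frac{\beta-2}{\beta^2}\,U''(z)\,.
\ee
Primes on $Q$ denote $z$-derivatives at fixed eigenvalues. We also set
\be
r_i=\lambda_i-\lambda_0\,,\quad s_k=\sum_{i\geq1}r_i^{-k}\,,\quad u_k=\frac{U^{(k+1)}(\lambda_0)}{k!}\,,\quad J_k=\beta s_k+u_{k-1}\,.
\ee
Then, for every $N\geq2$ and every confining polynomial $U$,
\be\label{exact}
\gamma=\begin{cases}
\frac13\expect{Q(\lambda_0)}&\quad\beta=1\,,\\[5pt]
\frac12\expect{Q'(\lambda_0)}&\quad\beta=2\,,\\[5pt]
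\frac16\expect{J_2\,Q'(\lambda_0)+\frac13Q'''(\lambda_0)-u_4}&\quad\beta=4\,.
\end{cases}
\ee
We prove this by integrating by parts along vector fields that are just singular enough to cancel the zero of $P$ at $r_1=0$.

For a vector field $\xi=\sum_i\xi^i\d_i$, where $\d_i=\d/\d\lambda_i$, let $\Div\xi=P^{-1}\sum_i\d_i(P\xi^i)$. Apply the divergence theorem on the region $r_1>\delta$. The faces $\lambda_i=\lambda_{i+1}$ with $i\geq1$ do not contribute, because $P$ vanishes there and our vector fields will be regular. There is no contribution from infinity either. On the remaining face the inward flux is $P\,\xi(r_1)$, with $\xi(r_1)=\xi^1-\xi^0$. Sending $\delta\to0$ gives
\be\label{flux}
\expect{\Div\xi}=-\int G(x)\,w(x)\,\di x\,,\qquad w(\lambda_0)=\lim_{r_1\to0}r_1^\beta\,\xi(r_1)\,.
\ee
In each use below, $\Div\xi$ is integrable, and $r_1^\beta\xi(r_1)$ is bounded by a polynomial in $\lambda_0$ because $r_i\geq r_1$. The limit is therefore justified by dominated convergence.

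Start with $X_m=\sum_{i\geq1}r_i^{-m}\d_i$. Using
\be
\frac{r_i^{-m}-r_j^{-m}}{r_i-r_j}=-\sum_{k=1}^mr_i^{-k}r_j^{-(m+1-k)}
\ee
in the derivative of the Vandermonde factor, we get
\be\label{div0}
\Div X_m=\left(\beta+\frac{\beta m}2-m\right)s_{m+1}-\frac\beta2\sum_{k=1}^ms_ks_{m+1-k}-\sum_{i\geq1}\frac{U'(\lambda_i)}{r_i^m}\,.
\ee
The last sum can be traded for a derivative of $Q$. The coefficient of $(z-\lambda_0)^{m-1}$ in the $i^{\rm th}$ divided difference of \eqref{Q} is $U'(\lambda_i)r_i^{-m}-\sum_{k<m}u_kr_i^{k-m}$ for $i\geq1$, and $u_m$ for $i=0$. The other two terms in $Q$ complete each $\beta s_k$ to $J_k$, so that
\be\label{div1}
\Div X_m=\left(1+\frac m2-\frac m\beta\right)J_{m+1}-\frac1{2\beta}\sum_{k=1}^mJ_kJ_{m+1-k}-\frac\beta2\,\frac{Q^{(m-1)}}{(m-1)!}\,.
\ee
From here on, $Q$ and its derivatives are evaluated at $\lambda_0$ unless an argument is shown. We also have
\be\label{rules}
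\Div\d_0=-J_1\,,\qquad\d_0J_k=kJ_{k+1}\,,\qquad X_2J_2=-2(J_5-u_4)\,.
\ee
The terms containing $J_1$ cancel if we let $\lambda_0$ move as well. Define
\be
\xi_1=X_1-\frac{J_1}{2\beta}\,\d_0\,,\qquad\xi_m=X_m-\frac{J_m}{\beta}\,\d_0\quad(m\geq2)\,.
\ee
Their divergences, and their behavior as $r_1\to0$, are
\begin{align}
\Div\xi_1&=\frac{3(\beta-1)}{2\beta}J_2-\frac\beta2Q\,,&\xi_1(r_1)&\sim\frac3{2r_1}\,,\label{x1}\\
\Div\xi_2&=\left(2-\frac4\beta\right)J_3-\frac\beta2Q'\,,&\xi_2(r_1)&\sim\frac2{r_1^2}\,,\label{x2}\\
\Div\xi_4&=\left(3-\frac8\beta\right)J_5-\frac{J_2J_3}\beta-\frac\beta{12}Q'''\,,&\xi_4(r_1)&\sim\frac2{r_1^4}\,.\label{x4}
\end{align}
At $\beta=1$ the $J_2$ term drops out of \eqref{x1}, and \eqref{flux} gives $\frac12\expect Q=\frac32\gamma$. At $\beta=2$ the $J_3$ term drops out of \eqref{x2}, and we get $\expect{Q'}=2\gamma$. At $\beta=4$, \eqref{rules} gives $\xi_2J_2=-2(J_5-u_4)-\frac12J_2J_3$, and so
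\be
\Div\left(J_2\,\xi_2+2\xi_4\right)=-2J_2Q'-\tfrac23Q'''+2u_4\,,\qquad w=8+4=12\,.
\ee
This proves \eqref{exact}.\footnote{These cancellations are modelled on the free-field construction of Virasoro singular vectors from screening charges \cite{TK}. The densities of the classical ensembles obey related linear differential equations, with no boundary term \cite{RF}.}

Two variants will be needed later. For $\beta>1$ and a test function $h(\lambda_0)$, the field $h\xi_1-\frac{h'}{2\beta}\d_0$ has $w=0$ and divergence $h\Div\xi_1-h''/2\beta$. Therefore
\be\label{J2}
3(\beta-1)\expect{hJ_2}=\expect{\beta^2hQ+h''}\,.
\ee
At $\beta=2$, the field $h\xi_2$ gives $2\int Gh=\expect{hQ'+\frac12h'J_2}$. Eliminating $J_2$ with \eqref{J2}, we obtain a local form of \eqref{exact}:
\be\label{local}
\int G(x)h(x)\,\di x=\expect{\tfrac12hQ'+\tfrac13h'Q+\tfrac1{12}h'''}\qquad(\beta=2)\,.
\ee

In the Airy model $Q(z)=z$ (see section \ref{sec:other}), and \eqref{exact} gives $\gamma=1/2$. Perret and Schehr derived this value from the Painlev\'e representation of the gap distribution \cite{PS}. Equation \eqref{local} becomes $G=\frac16p-\frac13xp'-\frac1{12}p'''$. With $\log p\sim-x^3/12$, this reproduces the asymptotics $G/p\sim x^6/768$ found in \cite{JM}.

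\section{Beyond the Airy limit}\label{sec:jt}
The first correction can be obtained directly from a convergent matrix integral. Take $\beta=2$ and $U=NV$, with $V$ the polynomial whose classical density is $\rho_0(E)=N\sqrt{E(\Lambda-E)}\,H(E)$ on $[0,\Lambda]$. Here $H$ is a fixed polynomial that is positive on the real line, so $V$ is a regular one-cut potential. With $N\propto e^{S_0}$, we can choose $H$ to match any finite number of Taylor coefficients of the JT density. We only need
\be\label{match}
Q_0(E)\equiv\pi^2\rho_0(E)^2=2e^{2S_0}E\left(1+\frac{8\pi^2}3E+\O(E^2)\right).
\ee
The planar loop equation says that $Q_0$ equals \eqref{Q} with the sum replaced by an integral against $\rho_0$. Thus
\be
Q(z)-Q_0(z)=N\sum_kc_k(z)\,\delta_k\,,\qquad\delta_k=\sum_i\lambda_i^k-\int E^k\rho_0(E)\,\di E\,,
\ee
with finitely many $N$-independent polynomials $c_k$.

We use two standard facts about such potentials. First, $\expect{\delta_k^2}=\O(1)$ \cite{Johansson,BG}. Second, $\expect{(\lambda_0/\epsilon)^n}\to\mu_n$.\footnote{Convergence in distribution follows from \cite{DKMVZ}; see also \cite{LMZ}. If $n(E)$ is the mean number of levels below $E$, the determinantal structure gives ${\rm Prob}(\lambda_0<E)\leq n(E)$ and ${\rm Prob}(\lambda_0>E)\leq e^{-n(E)}$. The uniform asymptotics of \cite{DKMVZ} then control both tails, so the moments converge too.} By the Cauchy-Schwarz inequality, $Q-Q_0$ contributes $\O(N)$ to \eqref{exact}. The higher terms in \eqref{match} contribute $\O(N^2\epsilon^2)=\O(N^{2/3})$. We conclude that
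\be\label{first}
\kappa=\frac{7\pi^4}{90}\,e^{2S_0}\left[1+\frac{16\pi^2}3F_q(0)+\O(e^{-S_0})\right],\qquad F_q(0)\sim\mu_1\epsilon\,.
\ee
The correction is $\frac23\mu_1g$, independently of $\Lambda$ and of the remaining freedom in $H$. This already excludes the error term in \eqref{old}.

For the higher orders we take the double-scaling limit, and measure energies in units of $\epsilon$. Let
\be
W(z)=\sum_i\frac1{z-\lambda_i}-\frac12U'(z)\,.
\ee
For a smooth function $f(\lambda_0)$, integration by parts along $f\sum_i(z-\lambda_i)^{-1}\d_i$ gives the ordinary loop equation
\be\label{loop}
-\expect{fW(z)^2}=\expect{fQ(z)}+\expect{\frac{f'(\lambda_0)}{z-\lambda_0}}.
\ee

We now use the standard perturbative description of a double-scaled model \cite{DVV,FKN}. Its extension to gap probabilities is due to \cite{ASvM}, and it has been applied to JT gravity in \cite{OS,Johnson4}. Averages depend on the potential only through the couplings in $y(z)=\sum_{k\geq0}t_kz^{k-1/2}$. When $t_0=0$ one has $y=\pi\rho_0$, so JT gravity is the point \eqref{rhoJT}. An insertion of $W(z)$ far from the spectrum is an infinitesimal change of the potential. If $\tau$ is the matrix partition function, it acts on $\tau\expect f$ as
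\be\label{W}
iW(z)=y(z)-\sum_{k\geq0}z^{-k-3/2}\,\nabla_k\,,\qquad\nabla_k=\frac{2k+1}4\frac{\d}{\d t_k}\,.
\ee
The normalization is fixed by the universal genus-zero two-point function,
\be
\expect{W(z)W(w)}_c=\sum_{k\geq0}\frac{2k+1}4\frac{w^{k-1/2}}{z^{k+3/2}}-\frac1{2(z-w)^2}=\frac1{4\sqrt z\sqrt w\,(\sqrt z+\sqrt w)^2}\,,
\ee
where the subtraction accounts for the explicit $U'$ in $W(w)$. It follows that $-W(z)^2$ acts as the normal-ordered square of \eqref{W}, minus $1/16z^2$.

At any order in $g$, \eqref{loop} is a Laurent series at large $z$ with finitely many positive powers. The last term contains only negative powers, and $Q$ contains none. The negative powers give the Virasoro constraints: for $n\geq-1$,
\be\label{vir}
\Big[2\sum_jt_j\nabla_{j+n}-\!\!\sum_{j+k=n-1}\!\!\nabla_j\nabla_k-t_0^2\,\delta_{n,-1}+\frac{\delta_{n,0}}{16}\Big]\tau\expect f=-\tau\expect{\ell_nf}\,,
\ee
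where $\ell_n=x^{n+1}\d_x$ and terms with a negative index are dropped. The other powers determine insertions of the coefficients of $Q(z)=\sum_{p\geq0}q_pz^p$:
\be\label{qp}
\expect{f\,q_p}=[z^p]\,y^2\,\expect f-2\sum_{k\geq0}t_{p+k+2}\left(\nabla_k+\nabla_k\log\tau\right)\expect f\,.
\ee
Write $x$ for the lowest level, take $f=p\,x^{p-1}$ and sum over $p$. By \eqref{exact}, the left side is $2\gamma$ in our units, which is the ratio of $\kappa$ to its Airy value. For JT gravity,
\be\label{allorders}
\frac{\kappa_{\rm JT}}{\kappa_{\rm Airy}}=\expect{\frac{\sinh2\sqrt{gx}}{2\sqrt{gx}}}-2\sum_{p\geq1,\,k\geq0}p\,t_{p+k+2}\left(\nabla_k+\nabla_k\log\tau\right)\expect{x^{p-1}}.
\ee
Only finitely many terms contribute at each order, and only moments of the lowest level appear.

These moments are fixed by \eqref{vir}. In appendix A1 we show that
\be\label{Dn}
\expect f_{\rm JT}=\sum_{n\geq0}g^n\expect{\D_nf}_{\rm Airy}\,,
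\ee
where $\D_0=1$ and each $\D_n$ is a differential operator whose coefficients are polynomials over $\mathbb Q$. The first two are
\be\label{D12}
\D_1=-\frac{\ell_1}{15}+\frac{\ell_{-1}^2}{60}\,,\qquad\D_2=\frac12\D_1^2+\frac{\ell_2}{315}-\frac{11\,\ell_0\ell_{-1}}{2520}-\frac{191\,\ell_{-1}}{40320}\,.
\ee
Corrections of this linear form were found by Bornemann for the classical ensembles \cite{Bornemann}. The same recursion gives the derivatives in \eqref{allorders}. It shows that the coefficient of $g^n$ in $\kappa_{\rm JT}/\kappa_{\rm Airy}$ is a rational linear combination of $\mu_n,\mu_{n-3},\mu_{n-6},\ldots$, with $\mu_0=1$.

From \eqref{D12},
\begin{align}
\expect x&=\mu_1-\frac{\mu_2}{15}\,g+\left(\frac{4\mu_3}{525}-\frac{131}{22400}\right)g^2+\O(g^3)\,,\label{m1}\\
\expect{x^2}&=\mu_2+\left(\frac1{30}-\frac{2\mu_3}{15}\right)g+\O(g^2)\,.\label{m2}
\end{align}
The first line is \eqref{mainF}. Through order $g^3$, the double sum in \eqref{allorders} has the three terms $(p,k)=(1,0),(1,1),(2,0)$. To leading order, appendix A1 gives $\nabla_0\log\tau=t_2/32$, $\nabla_1\log\tau=-1/32$ and $\nabla_0\expect x=-1/2$. These terms therefore contribute $(33t_4-t_2t_3)/16=13g^3/40320$, and
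\be
\frac{\kappa_{\rm JT}}{\kappa_{\rm Airy}}=1+\frac{2g}3\expect x+\frac{2g^2}{15}\expect{x^2}+\frac{4g^3}{315}\expect{x^3}+\frac{13g^3}{40320}+\O(g^4)\,.
\ee
Substituting \eqref{m1} and \eqref{m2}, the coefficient of $g^2$ is $(\frac2{15}-\frac2{45})\mu_2=\frac4{45}\mu_2$. That of $g^3$ is
\be
\left(\frac8{1575}-\frac4{225}+\frac4{315}\right)\mu_3-\frac{131}{33600}+\frac1{225}+\frac{13}{40320}=\frac1{1152}\,.
\ee
This is \eqref{main}. Three checks are given in appendix A2.

\section{The other nine ensembles}\label{sec:other}
For the Dyson ensembles, the soft edge $\pi\rho_0=\sqrt E$ is the $N\to\infty$ limit of $U=\frac\beta4N^{-1/3}(\lambda-2N^{2/3})^2$. For this potential $Q$ does not fluctuate:
\be
Q(z)=z-\frac{z^2}{4N^{2/3}}+\frac{\beta-2}{2\beta N^{1/3}}\,.
\ee
At $\beta=4$ we can then take $h=Q'$ in \eqref{J2}, and \eqref{exact} reduces to $\gamma=\frac8{27}\expect{QQ'}$. The moments of $\lambda_0$ converge as $N\to\infty$ \cite{RRV,LR}. Hence $\gamma=\frac13\expect{\lambda_0}$ for $\beta=1$, and $\gamma=\frac8{27}\expect{\lambda_0}$ for $\beta=4$.\footnote{The limits $r\to0$ and $N\to\infty$ commute here. For convex $U$, Pr\'ekopa's theorem shows that $\Phi(r)=p_{\rm gap}(|r|)/|r|^\beta$ is even and log-concave on the whole line. It is thus monotone for $r>0$, and convergence of the gap in distribution \cite{RRV} implies convergence of $\Phi(r)$ at small $r>0$. The bounds $\Phi(r)\leq\Phi(0)\leq\Phi(r)^2/\Phi(2r)$ extend this to $r=0$.} In these two classes the entropy coefficient is proportional to the mean ground state energy:
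\be\label{b14}
\kappa_{\beta=1}=\frac{3\zeta(3)}4F_q(0)\simeq1.088\,,\qquad\kappa_{\beta=4}=\frac{124\pi^6}{2835}F_q(0)\simeq86.4\,.
\ee
We used $F_q(0)\simeq1.2065$ and $2^{-1/6}\times2.3069$ respectively \cite{BornemannNum}. The factor $2^{-1/6}$ converts the original Tracy-Widom convention for $\beta=4$ to the density $\sqrt E/\pi$.

For the AZ ensembles, the hard edge $\pi\rho_0=1/\sqrt E$ is the limit of $U=c\lambda-a\log\lambda$ with $Nc=\beta/2$. Six of the seven classes need only classical integrals \cite{Forrester}. Selberg's integral gives $p(x)\sim A_ax^a$ at small $x$, with
\be
A_a=\left(\frac\beta2\right)^{2a+1}\frac{\Gamma(1+\beta/2)}{\Gamma(1+a)\,\Gamma(1+a+\beta/2)}\,.
\ee
Setting $\lambda_0=\lambda_1=x$ in \eqref{G} and shifting the other eigenvalues by $x$ gives
\be\label{shift}
G(x)=A_aA_{a+\beta}\,x^{2a}e^{-\beta x/2}\,\Big\langle\prod_{i\geq2}\left(1+x/r_i\right)^a\Big\rangle_{a+2\beta}\,,
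\ee
where the $r_i$ form the same ensemble with $a$ replaced by $a+2\beta$.

For $\alpha=1$ the average is trivial and $\gamma=A_\beta$. For $\alpha=3$, Aomoto's formula identifies it with the Laguerre polynomial ${}_1F_1(2-N;4+2/\beta;-x/N)$. This tends to ${}_0F_1(4+2/\beta;x)$, which we integrate term by term. For $\alpha=0$ one has $G\sim A_{-1/2}A_{\beta-1/2}/x$. At finite $r$ the factor $1/x$ is replaced by $[x(x+r)]^{-1/2}$, whose integral produces $\log(1/r)$. The results are
\be\label{table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
(\alpha,\beta)&(0,1)&(0,2)&(1,1)&(1,2)&(1,4)&(3,4)\\\hline
\gamma&\frac18&\frac{64}{45\pi^2}&\frac1{12}&\frac1{12}&\frac8{135}&\frac{64}{14175}\,{}_1F_1\!\left(3;\frac92;\frac12\right)
\end{array}
\ee
and $\kappa$ follows from \eqref{kg}. The $(1,2)$ entry is implicit in \cite{FW}. In the normalization of \cite{Johnson1}, where it was roughly estimated as $1/1200$, it equals $1/768$.

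The last class, $(2,2)$, has $a=1/2$. For it we use \eqref{local}, whose proof is unchanged if $h$ has compact support in $x>0$. Up to terms that vanish as $N\to\infty$,
\be
Q(z)=\frac Rz-\frac{a^2}{4z^2}\,,\qquad R=\sum_{i\geq0}\frac a{\lambda_i}\,.
\ee
Translating all the eigenvalues gives $\expect{Rf}=\expect{f-f'}$, which eliminates $R$. So \eqref{local} reads $\int Gh=\int p\,{\cal B}h$, with
\be
{\cal B}h=(1-\d_x)\left(\frac{h'}{3x}-\frac h{2x^2}\right)+\frac{a^2h}{4x^3}-\frac{a^2h'}{12x^2}+\frac{h'''}{12}\,.
\ee
Now repeat the derivation without requiring the distinguished eigenvalue to be the lowest. There is no boundary term, since $P/r_i^2$ is smooth across $r_i=0$ and $P$ vanishes at the wall. Hence $\int\rho\,{\cal B}h=0$, where $\rho$ is the mean density of all levels. The difference $\rho-p$ is $\O(x^{2a+3})$ at small $x$, so after subtracting we may let $h\to1$. At $a=1/2$ this gives
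\be\label{22}
\gamma_{(2,2)}=\int_0^\infty\di x\left(\frac1{2x^2}+\frac{15}{16x^3}\right)\left[\frac1{\pi\sqrt x}\left(1-\frac{\sin4\sqrt x}{4\sqrt x}\right)-p(x)\right].
\ee
Here $p$ is the known density of the lowest eigenvalue for the Bessel kernel \cite{TWB}.

Finally, consider the $\beta=2$ supergravities at finite $S_0$. In suitable units their density is $\pi\rho_0=\cosh(\sqrt{gx})/\sqrt x$, now with $g\propto e^{-2S_0}$ \cite{Stanford}. Thus $t_0=1$ and $t_1=g/2$. The constraints \eqref{vir} hold for $n\geq0$, with $1/16$ replaced by $(1-4a^2)/16$ because of the double pole of $Q$ (see also \cite{OS2}).

We can apply them directly to $\int Gh$, which is the $\delta\to0$ limit of $3\delta^{-3}\expect{h(\lambda_0)\,\theta(\delta-r_1)}$. The field $\sum_i\lambda_i^{n+1}\d_i$ stretches a small gap at the rate $(n+1)x^n$. So \eqref{vir} holds with $\expect f$ replaced by $\int Gh$, and
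\be\label{weight}
\ell_nh=x^{n+1}h'-3(n+1)x^nh\,.
\ee
At $g=0$, the $n=0$ constraint gives $\nabla_0\log\tau=-(1-4a^2)/32$. It also shows that $\nabla_0$ acts as $-\frac12\ell_0$, and $\nabla_0^2$ as $\frac14\ell_0^2+\frac18\ell_0$. The $n=1$ constraint then says that $2\nabla_1$ acts as $-\ell_1+\frac14\ell_0^2+\frac{5-4a^2}{32}\ell_0$. Taking $h=1$,
\be
\frac{\d\gamma}{\d t_1}=\int\left(4x+\frac{19+4a^2}{16}\right)G(x)\,\di x\,.
\ee
For $\alpha=1$ we have $G=e^{-x}/12$. For $\alpha=0$ only the constant term contributes to the logarithm. In particular,
\be
\gamma_{(1,2)}=\frac1{12}\left(1+\frac{83}{32}g+\O(g^2)\right),\qquad\gamma_{(0,2)}=\frac{64}{45\pi^2}\left(1+\frac58g+\O(g^2)\right).
\ee

\section{Discussion}\label{sec:dis}
With the values \eqref{mu}, our result for JT gravity as $T\to0$ is
\be\label{num}
\expect{S(T)}\sim\frac{7\pi^4}{90}e^{2S_0}T^3\left(1+73.99\,e^{-2S_0/3}+1379\,e^{-4S_0/3}+\frac{2\pi^6}9e^{-2S_0}+\cdots\right).
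\ee
At $S_0=10$ the terms shown add almost ten percent to the Airy value.

The estimate \eqref{old} was obtained by finding the point $s_*\sim e^{4S_0/15}$ where the JT and Airy distributions first differ by a factor of order one, and evaluating the Tracy-Widom tail there. However, the correction to the WKB exponent is of order $g\,s^{5/2}$. It is small but nonzero at $s=\O(1)$, where almost all the probability lies, and this region dominates the change in the averages.

Equation \eqref{exact} is an exact statement about finite matrix integrals, and \eqref{first} has a controlled remainder for each potential of the stated type. The higher orders, and the supergravity corrections, are perturbative series derived from the standard form \eqref{W} of the double-scaling limit. They have the same status as the genus expansion, and we have not bounded their remainders. They refer to models that leave the measure unchanged near the edge. A completion with a wall at $E=0$ \cite{Johnson5} changes it within the Airy region, and is not described by \eqref{num}.

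For $\beta=1,4$ we have evaluated only the universal edge values. Equation \eqref{exact} also holds away from the Airy limit in those classes, but applying it to unorientable JT gravity first requires a regularization of the crosscap divergence \cite{Stanford}.

\appendix
\section*{Appendix: solving the Virasoro constraints}
\subsection*{A1 ~~ Recursion}
For a list of indices $K=(k_1,\ldots,k_p)$, define at the Airy point $t_k=\delta_{k1}$
\be
\phi_K=\nabla_{k_1}\cdots\nabla_{k_p}\log\tau\,,\qquad\expect{M_Kf}_{\rm Airy}=\nabla_{k_1}\cdots\nabla_{k_p}\expect f\,.
\ee
The $\phi_K$ follow from \eqref{vir} with $f=1$. They are rational multiples of the Witten-Kontsevich intersection numbers, and vanish unless $d(K)\equiv\sum_i(k_i-1)\in\{-3,0,3,\ldots\}$. We need
\be
\phi_0=0\,,\qquad\phi_1=-\tfrac1{32}\,,\qquad\phi_{02}=-\tfrac54\phi_1=\tfrac5{128}\,.
\ee
In particular $\nabla_0\log\tau=\frac45t_2\phi_{02}=t_2/32$ to leading order in $g$.

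Divide \eqref{vir} by $\tau$, subtract $\expect f$ times the equation for $f=1$, and differentiate with respect to the couplings in $K$. At the Airy point,
\begin{align}
2M_{n+1,K}={}&-M_K\,\ell_n-\sum_{m\in K}\left(m+\tfrac12\right)M_{m+n,K\setminus m}\notag\\
&+\sum_{j+k=n-1}\Big(M_{j,k,K}+2\sum_{I\sqcup I'=K}\phi_{j,I}\,M_{k,I'}\Big)\,,\label{rec}
\end{align}
with $M_\emptyset=1$. Every $M$ on the right has a smaller value of $\sum_i(2k_i+1)$ than the one on the left. The recursion therefore terminates, and each $M_K$ is a polynomial in the $\ell_n$ with rational coefficients.

The same induction shows that $M_Kx^p$ contains only the powers $x^{p+d(K)-3j}$ with $j\geq0$. In the Taylor expansion around the Airy point, the couplings \eqref{rhoJT} multiply $M_K$ by $g^{d(K)}$, with all $k_i\geq2$. This gives \eqref{Dn}. Applied to each term of \eqref{allorders}, it also gives the stated form of the coefficients of $\kappa_{\rm JT}$.

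The first steps are $M_0=-\frac12\ell_{-1}$, $M_1=-\frac12\ell_0$, $M_{00}=\frac14\ell_{-1}^2$, and
\be
\begin{aligned}
M_{01}&=\tfrac14\ell_0\ell_{-1}+\tfrac38\ell_{-1}\,,\\
M_2&=-\tfrac12\ell_1+\tfrac18\ell_{-1}^2\,,\\
M_{02}&=-\tfrac12M_2\ell_{-1}+\tfrac58\ell_0\,,\\
M_3&=-\tfrac12\ell_2+\tfrac14\ell_0\ell_{-1}+\tfrac{25}{64}\ell_{-1}\,,\\
M_{002}&=\tfrac14M_2\ell_{-1}^2-\tfrac58\ell_0\ell_{-1}-\tfrac{15}{32}\ell_{-1}\,,\\
M_{22}&=M_2^2+\tfrac58\ell_2-\tfrac58\ell_0\ell_{-1}-\tfrac{95}{128}\ell_{-1}\,.
\end{aligned}
\ee
Since $t_2=g/6$ and $t_3=g^2/120$, we have $\D_1=\frac2{15}M_2$ and $\D_2=\frac2{225}M_{22}+\frac1{210}M_3$. This is \eqref{D12}.

\subsection*{A2 ~~ Checks}
First, $\D_1$ changes the Tracy-Widom distribution function $F_2(s)$ by
\be
t_2\left(-\tfrac25s^2F_2'(s)+\tfrac1{10}F_2''(s)\right).
\ee
This agrees with Corollary 2.3 of \cite{LMZ}, proved by Riemann-Hilbert methods, when the far edge of the spectrum is sent to infinity.

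Second, \eqref{vir} also holds when $f$ is summed over all eigenvalues. Take $f=e^{-bx}$ with $b=\epsilon/T$, and put $v=g/4b=2\pi^2T$. Acting with \eqref{D12} on the Airy partition function gives
\be
\expect Z=\frac{e^{b^3/12}}{2\sqrt\pi\,b^{3/2}}\left[1+v\Big(1+\frac{b^6}{60}\Big)+v^2\Big(\frac12-\frac{b^3}{24}+\frac{b^6}{20}+\frac{2b^9}{315}+\frac{b^{12}}{7200}\Big)+\cdots\right].
\ee
The genus-two part is proportional to $\frac1{1152}+\frac{29}{5760}v+\frac{139}{11520}v^2$. These are the intersection numbers in the three leading terms of the Weil-Petersson volume \cite{Mirzakhani}
\be
V_{2,1}(L)=\frac{L^8}{442368}+\frac{29\pi^2L^6}{138240}+\frac{139\pi^4L^4}{23040}+\cdots.
\ee

Third, we can compute $\gamma$ without \eqref{qp}, by using the representation \eqref{weight} in \eqref{rec} and acting on $h=1$. This gives
\be
\D_11=\tfrac25x\,,\qquad\D_21=\tfrac4{105}x^2\,.
\ee
At third order one finds $M_41=6x^3-\frac{87}{64}$, $M_{23}1=\frac32x^3+\frac{753}{256}$ and $M_{222}1=-\frac{15}4x^3-\frac{285}{128}$, so that
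\be
\D_31=\left(\frac{M_4}{11340}+\frac{M_{23}}{1575}+\frac{4M_{222}}{10125}\right)1=\frac1{1152}\,.
\ee
In the Airy model, \eqref{local} gives $2\int x^nG=(1+\frac23n)\mu_n$ for $n=0,1,2$. The coefficients of $g$, $g^2$ and $g^3$ in $2\gamma$ are therefore $\frac23\mu_1$, $\frac4{45}\mu_2$ and $\frac1{1152}$, in agreement with \eqref{main}.

\end{document}
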